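\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\col}{\mathrm{Col}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\hj}{\hat\jmath}
\DeclareMathOperator{\dom}{dom}

\title{A short proof that Laver collapses force saturated ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proof of Eskew's theorem that two successive Laver collapses force a saturated ideal and Chang's conjecture from a huge cardinal. The argument lifts only one embedding and does not need GCH.
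\end{abstract}

\maketitle

\section{Introduction}

In \cite{kunen}, Kunen collapsed a huge cardinal to obtain a saturated ideal on $\omega_1$. Laver \cite{laver} obtained stronger saturation by means of the collapse $\bbL(\kappa,\lambda)$ that now bears his name. Both constructions begin with a recursively defined universal poset. Shioya \cite{shioyaeaston} found that two successive Easton collapses suffice for a saturated ideal, and Eskew and Hayut \cite{eh} obtained Chang's conjecture in Shioya's model. Answering a question of Shioya, Eskew \cite{eskew} proved that two Laver collapses also work. We give a simpler proof of this result. The full statement, which includes Eskew's description of the quotient algebra, is Theorem~\ref{main}.

\begin{theorem*}
Let $\kappa$ be huge with target $\lambda$, and let $\mu<\kappa$ be regular. After forcing with $\bbL(\mu,\kappa)*\dot\bbL(\kappa,\lambda)$, the cardinal $\kappa=\mu^+$ carries a saturated ideal and $(\mu^{++},\mu^+)\twoheadrightarrow(\mu^+,\mu)$ holds.
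\end{theorem*}

The main saving is in the treatment of the ideal. After lifting the huge embedding for Chang's conjecture, the proof in \cite{eskew} derives a second, almost-huge embedding. It constructs a generic filter over the new target model, lifts again, and embeds $\p(\kappa)/I$ completely into the quotient forcing. It then identifies the two by analyzing the factor map of a generic ultrapower. None of these steps occurs here. The first lift already gives a homomorphism from $\p(\kappa)$ to the completion of the quotient forcing, and we write down a preimage of each element. We also shorten the construction of the projection. By taking names for ordinals as the entries of a Laver collapse, we replace the two dense embeddings and the general term forcing of \cite{eskew} with one recoding of conditions, followed by entrywise evaluation. Finally, we do not assume GCH, whose removal is announced without proof in \cite{eskew}.

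Several ingredients are borrowed. Coding by blocks whose lengths are read from $\col(\mu,\kappa)$ is Eskew's idea \cite[Lemma 3]{eskew}. Using names as entries is a concrete form of Laver's term forcing, as treated by Shioya \cite{shioya2020}. The master condition and the descending sequence that defines the ideal come from Kunen \cite{kunen}. The identification of the quotient algebra of such an ideal with a quotient forcing goes back to Foreman, Magidor and Shelah \cite[Claim 7]{fms}; see also \cite[Lemmas 3.3 and 4.4]{tsukuura}. Our preimages use the standard representation of sets of hereditary size $\kappa$ by functions on $\kappa$.

We call a poset \emph{$\nu$-closed} if its descending sequences of length less than $\nu$ have lower bounds, and \emph{$\nu$-distributive} if it adds no sequences of ordinals of length less than $\nu$. A normal ideal $I$ on $\kappa$ is \emph{saturated} if $\p(\kappa)/I$ is $\kappa^+$-c.c. A \emph{projection} $\pi:\bbY\to\bbX$ preserves the order and the top element, and maps the conditions below each $y$ to a dense set below $\pi(y)$. We use the following textbook facts, in which $\theta$ is regular and uncountable (see \cite{cummings,jech}).
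\begin{enumerate}
\item[(F1)] If $\pi:\bbY\to\bbX$ is a projection, then $y\mapsto\la\pi(y),\check y\ra$ densely embeds $\bbY$ into $\bbX*\pi^{-1}[\dot H]$, where $\dot H$ names the $\bbX$-generic filter. In particular, a filter $K\subseteq\pi^{-1}[H]$ generic over $V[H]$ is $\bbY$-generic over $V$, and $V[H][K]=V[K]$. If $\bbY$ is $\theta$-c.c., then so is $\pi^{-1}[H]$ in $V[H]$.
\item[(F2)] (Easton) A $\theta$-closed poset is $\theta$-distributive in every $\theta$-c.c.\ extension.
\item[(F3)] If $M$ is an inner model closed under $\theta$-sequences and $G$ is generic over $V$ for a $\theta$-c.c.\ poset belonging to $M$, then $M[G]$ is closed under $\theta$-sequences in $V[G]$.
\item[(F4)] (Silver) If $j:V\to M$ is elementary, $G$ is $\bbX$-generic over $V$, and $G'\supseteq j[G]$ is $j(\bbX)$-generic over $M$, then $\tau^G\mapsto j(\tau)^{G'}$ extends $j$ to an elementary embedding from $V[G]$ to $M[G']$.
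\end{enumerate}

\section{The projection}

A \emph{word} over an alphabet $A$ is a function from an ordinal, its \emph{length}, into $A$. We take $\col(\mu,\kappa)$ to consist of the words over $\kappa$ of length less than $\mu$, ordered by extension. An \emph{Easton set} is a set of ordinals whose intersection with each regular cardinal is bounded in that cardinal.

\begin{definition}[Laver collapse]
Let $\nu$ be regular and $\theta>\nu$, and let an alphabet $A_\delta$ be given for each regular $\delta\in(\nu,\theta)$. A condition in the $(\nu,\theta)$-Laver collapse over these alphabets is a function $p$ such that:
\begin{enumerate}
\item $\dom p$ is an Easton set of regular cardinals in $(\nu,\theta)$.
\item Each $p(\delta)$, called \emph{row $\delta$} of $p$, is a word over $A_\delta$, and the lengths of the rows have a common bound below $\nu$.
\end{enumerate}
A condition is strengthened by adding and extending rows. When $A_\delta=\delta$ for all $\delta$, the poset is denoted by $\bbL(\nu,\theta)$.
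\end{definition}

The definition in \cite{eskew} also allows rows with gaps. Our conditions are dense in that version, so the forcing is the same.

\begin{lemma}\label{basic}
Let $\nu$ be regular and $\theta>\nu$.
\begin{enumerate}
\item In any $(\nu,\theta)$-Laver collapse, consider at most $\nu$ pairwise compatible conditions whose row lengths have a common bound below $\nu$. Their row-by-row union is a condition extending them all. In particular, the poset is $\nu$-closed.
\item If $\theta$ is Mahlo, then $\bbL(\nu,\theta)$ is a $\theta$-c.c.\ subset of $V_\theta$ that forces $\theta=\nu^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because a union of $\nu$ Easton subsets of $(\nu,\theta)$ is Easton. For (2), note that $p\rest\alpha\in V_\alpha$ for every condition $p$ and inaccessible $\alpha\in(\nu,\theta]$. Given conditions $\la p_\alpha:\alpha<\theta\ra$, Fodor's lemma therefore makes $p_\alpha\rest\alpha$ constant on a stationary set. If $\alpha<\beta$ are in this set and $\dom p_\alpha\subseteq\beta$, then $p_\alpha\cup p_\beta$ extends both $p_\alpha$ and $p_\beta$. Finally, the generic row $\delta$ maps $\nu$ onto $\delta$.
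\end{proof}

For the rest of this section, let $\mu<\kappa<\lambda$ with $\mu$ regular and $\kappa$ Mahlo, and assume $\delta^{<\kappa}=\delta$ for every regular $\delta\in(\kappa,\lambda)$. Put $\bbP=\bbL(\mu,\kappa)$. For each such $\delta$, let $N_\delta$ be the set of functions from maximal antichains of $\bbP$ into $\delta$. We read $a\in N_\delta$ as a name: $a^G$ is the value of $a$ at the unique member of $G\cap\dom a$. Every $\bbP$-name for an ordinal below $\delta$ is forced to equal one of these. Since $\bbP$ is $\kappa$-c.c.\ and has size $\kappa$, we have $|N_\delta|=\delta$.

Let $\bbT$ be the $(\kappa,\lambda)$-Laver collapse over the alphabets $N_\delta$, always as computed in $V$. Splitting conditions at $\kappa$ identifies $\bbL(\mu,\lambda)$ with $\bbP\times\bbL(\mu,\lambda)\rest[\kappa,\lambda)$, and the next lemma describes the second factor.

\begin{lemma}\label{cut}
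There is an isomorphism $e$ from a dense set $D\subseteq\bbT\times\col(\mu,\kappa)$ onto a dense subset of $\bbL(\mu,\lambda)\rest[\kappa,\lambda)$.
\end{lemma}

\begin{proof}
For each regular $\delta\in(\kappa,\lambda)$ and each nonzero $\xi<\kappa$, code the words of length $\xi$ over $N_\delta$ bijectively by the ordinals below $\delta$. For $c\in\col(\mu,\kappa)$, let $\ell(c)<\kappa$ be the ordinal sum $\sum_{i<\dom c}(1+c(i))$. Let $D$ consist of the pairs $\la t,c\ra$ in which every row of $t$ has length $\ell(c)$. Any pair can be extended into $D$ by appending to $c$ a bound for the row lengths of $t$ and then padding the rows.

To obtain $e(t,c)$, cut each row of $t$ into consecutive blocks of lengths $1+c(i)$ for $i<\dom c$, replace each block by its code, and add $c$ as row $\kappa$. Row $\kappa$ tells us how to undo this operation. Thus $e$ is a bijection from $D$ onto the dense set of conditions that have a row $\kappa$ and whose rows all have the same length.

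For pairs in $D$, each of $\la t',c'\ra\leq\la t,c\ra$ and $e(t',c')\leq e(t,c)$ implies that $c'$ extends $c$. In that case the blocks determined by $c$ are the initial blocks determined by $c'$, so $t'(\delta)$ extends $t(\delta)$ exactly when the same is true of the coded rows. The two inequalities are therefore equivalent.
\end{proof}

\begin{lemma}\label{evaluate}
Let $G\subseteq\bbP$ be generic. For $t\in\bbT$, let $t^G$ be the result of replacing each letter $a$ of $t$ by $a^G$. In $V[G]$, the map $t\mapsto t^G$ is a projection from $\bbT$ to $\bbL(\kappa,\lambda)^{V[G]}$.
\end{lemma}

\begin{proof}
The models $V$ and $V[G]$ have the same regular cardinals from $\kappa$ on, so $t^G$ is a condition. The map preserves the order and the top element. Suppose $q\leq t^G$. Let $\gamma<\kappa$ bound the row lengths of $q$, and let $\dot q$ be a name for $q$ that is forced to be a condition. Let $X\in V$ be the set of $\delta$ that some member of $\bbP$ forces into $\dom\dot q$. For regular $\alpha>\kappa$, the ordinal $\sup(\alpha\cap\dom\dot q)$ has fewer than $\kappa$ possible values, all below $\alpha$. Hence $X$ is Easton.

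In $V$, extend $t$ to a condition $u$ with domain $X$ and rows of length $\gamma$. Fill each new position $\la\delta,i\ra$ with a letter naming the ordinal that is $\dot q(\delta)(i)$ when this is defined and $0$ otherwise. Then $u\leq t$ and $u^G\leq q$.
\end{proof}

\section{The main result}

An elementary embedding $j:V\to M$ with critical point $\kappa$ is \emph{huge} if $M$ is transitive and closed under $j(\kappa)$-sequences. The relation $(\lambda,\kappa)\twoheadrightarrow(\kappa,\mu)$ says that each structure on $\lambda$ in a countable language has an elementary substructure of size $\kappa$ whose intersection with $\kappa$ has size $\mu$. The following is \cite[Theorem 7]{eskew}, without the hypothesis of GCH.

\begin{theorem}\label{main}
Let $j:V\to M$ be huge with critical point $\kappa$, let $\lambda=j(\kappa)$, and let $\mu<\kappa$ be regular. Every extension by $\bbL(\mu,\kappa)*\dot\bbL(\kappa,\lambda)$ satisfies:
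\begin{enumerate}
\item $\kappa=\mu^+$ and $\lambda=\mu^{++}$.
\item $(\mu^{++},\mu^+)\twoheadrightarrow(\mu^+,\mu)$.
\item For some $\mu$-closed, $\kappa$-distributive, $\lambda$-c.c.\ poset $\bbQ$ and some normal saturated ideal $I$ on $\kappa$, the algebra $\p(\kappa)/I$ is isomorphic to the Boolean completion of $\bbQ\times\col(\mu,\kappa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bbP=\bbL(\mu,\kappa)$. The cardinal $\kappa$ is Mahlo, so the closure of $M$ implies that $\lambda$ is Mahlo and $j(\bbP)=\bbL(\mu,\lambda)$. The previous section also requires $\delta^{<\kappa}=\delta$ for regular $\delta\in(\kappa,\lambda)$. Under GCH this is immediate. In general, $j$ shows that $\kappa$ is supercompact in $V_\lambda$, and there we apply Solovay's theorem \cite{solovay} that $\delta^{<\kappa}=\delta$ for every regular $\delta$ above a strongly compact $\kappa$.

Let $G*H$ be generic for the iteration, and put $W=V[G*H]$. Lemma~\ref{basic}, applied in $V$ and in $V[G]$, where $\lambda$ is still Mahlo, gives (1). It also shows that $W$ has no new sequences of ordinals of length less than $\mu$. Since $\lambda$ is inaccessible in $V[G]$ and the second step is $\lambda$-c.c.\ of size $\lambda$, counting names gives $2^\kappa=\lambda$ in $W$.

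\medskip
\emph{The quotient.} In $W$, let
$$\bbQ=\{t\in\bbT:t^G\in H\}\qquad\text{and}\qquad\bbS=\bbQ\times\col(\mu,\kappa).$$
By Lemma~\ref{evaluate}, $\bbS$ is the quotient of the projection $\la t,c\ra\mapsto t^G$. Suppose $K\subseteq\bbS$ is generic over $W$. By (F1), $K$ is $\bbT\times\col(\mu,\kappa)$-generic over $V[G]$. By Lemma~\ref{cut}, $G$ and $e[K\cap D]$ then generate a filter $G'\subseteq\bbL(\mu,\lambda)$, generic over $V$, such that $V[G']=W[K]$ and
\begin{equation}\tag{$*$}\label{read}
s\in K\iff e(s)\in G'\qquad\text{for all }s\in D.
\end{equation}
Every such $K$ meets $D$ below each of its members, so $D\cap\bbS$ is dense in $\bbS$.

Since $\bbL(\mu,\lambda)$ is $\lambda$-c.c., its factor $\bbT\times\col(\mu,\kappa)$ is $\lambda$-c.c.\ in $V[G]$. By (F1), $\bbS$ is $\lambda$-c.c.\ in $W$, and hence so is $\bbQ$. A $\bbQ$-extension of $W$ is a $\bbT$-extension of $V[G]$, so $\bbQ$ is $\kappa$-distributive by (F2). A descending sequence $\la t_i\ra$ in $\bbQ$ of length less than $\mu$ belongs to $V$ and has a row-by-row union $t\in\bbT$. Any condition compatible with every $t_i^G$ is compatible with $t^G$, so $t^G\in H$ by genericity. Thus $\bbQ$ is $\mu$-closed.

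\medskip
\emph{Chang's conjecture.} Take $K$ and $G'$ as above. Since $j[G]=G\subseteq G'$, we can extend $j$ to $j:V[G]\to M[G']$ with $j(G)=G'$. By (F3), the poset $\bbR=\bbL(\lambda,j(\lambda))^{M[G']}$ is $\lambda$-closed in $V[G']$, and $j[H]$ is a set of size $\lambda$ in $M[G']$. The members of $j[H]$ are pairwise compatible and their rows have length less than $\kappa$. Lemma~\ref{basic}(1), applied in $M[G']$ with $\nu=\lambda$, gives them a lower bound $m\in\bbR$. By (F4), each filter $H'\subseteq\bbR$ that contains $m$ and is generic over $V[G']$ yields a further extension
$$\hj:W\to M[G'*H'].$$

Let $\mathfrak A\in W$ be a structure on $\lambda$ in a countable language. The set $j[\lambda]\in M$ is the universe of an elementary substructure of $\hj(\mathfrak A)$. In $M[G'*H']$, it has size $\lambda=\hj(\kappa)$, and its intersection with $\hj(\kappa)$ is $\kappa$, which has size $\mu=\hj(\mu)$. Elementarity gives (2).

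\medskip
\emph{The ideal.} In $V[G']$, the poset $\bbR$ is $\lambda$-closed and $\p(\kappa)^W$ has size $\lambda$. So we can choose there a descending sequence $\la m_\xi:\xi<\lambda\ra$ below $m$ such that each statement ``$\kappa\in\hj(A)$'', for $A\in\p(\kappa)^W$, is decided by some $m_\xi$. Put
$$U=\{A\in\p(\kappa)^W: m_\xi\Vdash\kappa\in\hj(A)\text{ for some }\xi<\lambda\}.$$
As $\lambda$ is regular, any $\kappa$ of these statements are decided by a single $m_\xi$. On any $\kappa$ sets, therefore, $U$ agrees with the ultrafilter $\{A:\kappa\in\hj(A)\}$ obtained from a suitable $H'$. It follows that $U$ is an ultrafilter on $\p(\kappa)^W$ that contains no bounded set and is closed under diagonal intersections of sequences from $W$.

Return to $W$. Let $\bbB$ be the Boolean completion of $\bbS$, and let $\dot U$ be a name forced to be an ultrafilter obtained in this way. Then
$$h:\p(\kappa)\to\bbB,\qquad h(A)=\|\check A\in\dot U\|,$$
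is a Boolean homomorphism. Its kernel $I$ is a proper ideal that contains the bounded sets and is closed under diagonal unions, so it is normal and $\kappa$-complete. Since $\bbB$ is $\lambda$-c.c., (3) will follow once we show that $h$ is onto.

Given $b\in\bbB$, take an antichain $Y\subseteq D\cap\bbS$ with join $b$, and put $Z=e[Y]$. By \eqref{read},
$$b=\|\check Z\cap\dot G'\neq\emptyset\|.$$
We have $|Z|\leq\kappa$, and each member of $Z$ has hereditary size less than $\lambda=\kappa^+$. So $Z$ belongs to a transitive set of size $\kappa$. Copy the membership relation of that set to a relation $E$ on $\kappa$, with $0$ corresponding to $Z$. For $0<\alpha<\kappa$, let $f(\alpha)$ be the image of $0$ under the Mostowski collapse of the well-founded relation $E\cap(\alpha\times\alpha)$ on $\alpha$, and let
$$A=\{\alpha\in\dom f: f(\alpha)\cap G\neq\emptyset\}.$$
For every $K$ and $H'$ as above, $\hj(E)\cap(\kappa\times\kappa)=E$, and hence $\hj(f)(\kappa)=Z$. As $\hj(G)=G'$, this gives
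$$\kappa\in\hj(A)\iff Z\cap G'\neq\emptyset.$$
The right side does not depend on $H'$, so it is also equivalent to $A\in U$. Thus $h(A)=b$.
\end{proof}

\end{document}
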